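\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}

\title{Stokes matrices for Airy equations via Cayley--Hamilton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary computation of the Stokes matrices of
$\partial^n-y^m$, and reprove the theorem of Hohl and Jakob that they are
regular unipotent up to the formal monodromy. The proof applies the
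Cayley--Hamilton theorem to a rotation of the plane. It also shows that the
description of the entries in their theorem is incorrect as stated. We give a
counterexample and a closed formula for the entries, and we prove that their
description holds after an explicit sequence of braid moves.
\end{abstract}

\maketitle

\section{Introduction}

Airy's equation $f''=yf$ has a solution $\mathrm{Ai}$ which decays along the
positive real axis. Rotating it by the cube roots of unity produces three
solutions in a space of dimension two, and the linear relation between them
accounts for the whole Stokes phenomenon of the equation. In this article we
show that one such relation also suffices for the operator
\[
P_{n,m}=\partial_y^n-y^m,
\]
which belongs to Katz's class of operators of Airy type \cite{Ka87}.

Put $N=n+m$ and $\omega=e^{2\pi\ii/N}$, and define $\la_0=1,\la_1,\dots,\la_n$ by
\[
\prod_{j=1}^n(X-\omega^{-j})=X^n+\la_1X^{n-1}+\dots+\la_n .
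\]
After the ramification $y=v^n$, the equation has $2N$ Stokes matrices
$S_1,\dots,S_{2N}$ with respect to the direction $\theta_0=\frac{2\pi}{3nN}$.
For coprime $n$ and $m$, the main theorem of A.~Hohl and K.~Jakob
\cite[Theorem~3.5.4]{HJ22} makes three assertions about them.
\begin{enumerate}
\item[(a)] The matrices $S_{2r}$ and $S_{2r-1}$ do not depend on $r$. The
matrix $S_{2r}$ is upper triangular and unipotent, and $S_{2r-1}^{-1}$ is lower
triangular with all diagonal entries equal to $-\la_n$.
\item[(b)] The unipotent Stokes matrices are regular.
\item[(c)] The entries of $S_{2r}$ above the diagonal, and those of
$-S_{2r-1}^{-1}$ below it, belong to $\{\la_1,\dots,\la_{n-1}\}$.
\end{enumerate}
We prove (a) and (b) as stated, for all $n,m\geq1$. \emph{Assertion
\textup{(c)} is false as stated}: for $m=1$ and $n\geq3$ all $\la_j$ equal $1$,
but $S_{2r}$ has a zero above the diagonal (Proposition~\ref{prop:counter}). In
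its place we prove two statements, again for all $n$ and $m$. The first is a
closed formula for the Stokes matrices. The second is that explicit braid moves
turn them into matrices of exactly the shape described in (a) and (c).

The argument runs as follows. Rotation by $\omega$ acts on the solutions, and
its eigenvalues can be read off at $y=0$. The Cayley--Hamilton theorem therefore
gives a relation between any $n+1$ consecutive rotations of a subdominant
solution. If we cut this relation in two, we obtain a solution with two
expressions, each of which bounds it on one edge of a sector. These two bounds
characterise the members of a Stokes basis. The only analytic input is the
existence theorem by which Stokes matrices are defined.

The proof in \cite{HJ22} goes through a regular hypergeometric system, Levelt's
rigidity theorem, quivers of perverse sheaves and the enhanced Fourier--Sato
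transform \cite{DHMS20}. There is also an older analytic literature. Stokes
multipliers of $P_{n,m}$ were studied by H.~Turrittin \cite{Tu50}, J.~Heading
\cite{He57} and B.~Braaksma \cite{Br71}. For confluent hypergeometric equations,
to which $P_{n,m}$ reduces, see A.~Duval and C.~Mitschi \cite{DM89} and the
recent work of M.~Coulomb \cite{Co26}. The use of rotated subdominant solutions
is familiar from Y.~Sibuya's book \cite{Si75} and, in higher order, from
\cite{Su00,DDT00}.

The work closest to ours concerns the quantum differential equation of
$\mathbb{P}^{n-1}$. D.~Guzzetti \cite{Gu99} obtained a relation between rotated
solutions from a Mellin--Barnes integral, computed the Stokes factors, and
reduced their product to Toeplitz form by a braid. J.~A.~Cruz Morales and M.~van
der Put \cite{CP15} found the Stokes factors by expanding the characteristic
polynomial of the monodromy. V.~Tarasov and A.~Varchenko \cite{TV21} treated the
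equivariant equation (see also \cite{CV21}), whose scalar form
$\prod_a(p\partial_p-z_a)-p$ specialises to ours for $p=y^N/N^n$ and
$z_a=(a-1)/N$. The idea of forming Stokes bases from partial sums of the
relation, written in two ways, is taken from their work, and we claim no novelty
for these bases. They use an integral representation, the method of steepest
descent, and exceptional bases for a sesquilinear form on $K$-theory. Our
contribution is a proof which needs none of these and no Stokes factors. It
gives each Stokes matrix directly as a quotient of two triangular matrices, from
which regularity can be read off.

\subsection*{Outline}
Section~\ref{sec:pre} fixes the definitions. In Section~\ref{sec:main} we derive
the relation, split it, and prove the main result, Theorem~\ref{thm:main}. The
counterexample to (c) is in \S\ref{ss:rigid}.

\subsection*{Notation \& conventions}
We write $V$ for the $n$-dimensional space of entire solutions of $P_{n,m}f=0$.
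Ordered bases of $V$ are row vectors, and operators act on them entrywise. We
put $\zeta=e^{2\pi\ii/n}$, $y=v^n$ and $t=\frac nNv^N$. A scalar in a matrix
formula stands for that multiple of the identity. References to \cite{HJ22}
follow the numbering of the arXiv version.

\section{Preliminaries}\label{sec:pre}

\subsection{Rays and growth}
For $x\in\RR$, the \emph{ray $x$} is the ray
$\arg v=\frac1N\bigl(\pi+\frac{2\pi x}{n}\bigr)$. An interval of length $n/2$
thus describes a sector of angle $\pi/N$. On the ray $x$ we have
\[
\Re(\zeta^{-k}t)=|t|\,h_k(x),\qquad h_k(x)=-\cos\frac{2\pi(x-k)}{n}.
\]
The number $h_k(x)$ depends only on $k$ modulo $n$, increases strictly with
$|x-k|$ as long as $|x-k|\leq n/2$, and satisfies $h_k(x+\frac n2)=-h_k(x)$. We
call $x$ \emph{generic} if $x\notin\frac12\ZZ$. In that case
$h_1(x),\dots,h_n(x)$ are pairwise distinct. The \emph{growth} of $f\in V$ on
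the ray $x$ is
\[
h(f,x)=\limsup_{v\to\infty}\frac{\log|f(v^n)|}{|t|},
\]
the limit being taken along that ray. The growth of a sum is at most the largest
growth of a summand, with equality if only one summand attains it.

\subsection{Stokes bases and Stokes matrices}
We use the following case of the classical existence theorem.

\begin{theorem}[{\cite{BJL79}; see also \cite[\S3]{Bo01}}]\label{thm:exist}
Let $C$ and $D$ be constant $n\times n$ matrices, and suppose that $C$ has
distinct eigenvalues $c_k$, with eigenvectors $e_k$. Let $H$ be a closed sector
of angle $\pi/N$ on whose edges the functions $\Re(c_kv^N)$ are pairwise
distinct. Then $dZ/dv=(v^{N-1}C+v^{-1}D)Z$ has a basis of solutions of the form
$v^{\mu_k}e^{c_kv^N/N}(e_k+o(1))$ as $v\to\infty$ in $H$, with $\mu_k\in\CC$.
\end{theorem}

The equation $P_{n,m}f=0$ takes this form for the column vector $Z$ with entries
$v^{-mj}f^{(j)}(v^n)$, $0\leq j<n$. Here $C$ is $n$ times a cyclic permutation
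matrix, so its eigenvalues are the $n\zeta^{-k}$ and its eigenvectors have no
zero entry. Hence, for $a$ generic and $H=[a,a+\frac n2]$, there is a basis
$(u_k)_{k\in\ZZ/n}$ of $V$ with $u_k\sim v^{\mu_k}e^{\zeta^{-k}t}$ in $H$. Any
basis obtained by rescaling the $u_k$ is called a \emph{Stokes basis} on $H$. We
have $h(u_k,x)=h_k(x)$ for all $x\in H$, and therefore
\begin{equation}\label{eq:max}
h\Bigl(\sum_k\gamma_ku_k,\,x\Bigr)=\max\{h_k(x)\mid\gamma_k\neq0\}
\qquad\text{for generic }x\in H.
\end{equation}

The next lemma is the standard fact that two opposite Stokes filtrations
determine a grading, cf.\ \cite{Bo21}.

\begin{lemma}\label{lem:edges}
If $f\in V$ satisfies $h(f,x)\leq h_k(x)$ on both edges $x$ of $H$, then $f$ is
a multiple of $u_k$.
\end{lemma}

\begin{proof}
If $u_l$ occurs in $f$, then \eqref{eq:max} gives $h_l(a)\leq h_k(a)$ on one
edge and $-h_l(a)\leq-h_k(a)$ on the other. Since $a$ is generic,
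$l\equiv k \pmod n$.
\end{proof}

The direction $\theta_0+j\pi/N$ is the ray $x_j=\frac13+(j-1)\frac n2$. Put
$H_j=[x_{j-1},x_j]$, so that $H_{j+2N}$ and $H_j$ are the same sector. Choose a
Stokes basis $Y_j$ on each $H_j$, with $Y_{j+2N}=Y_j$. In every $Y_j$ we list
the $u_k$ in the order of increasing $h_k(x_0)$. The \emph{Stokes matrices} with
respect to $\theta_0$ are defined by
\[
Y_j=Y_{j+1}S_j .
\]
By Lemma~\ref{lem:edges}, the $Y_j$ are unique up to rescaling their entries.
The sectors, the order and the matrices are those of \cite[\S\S2.2,
3.5]{HJ22}, where Stokes bases appear as sectorial decompositions of the
enhanced solution sheaf; see \cite[\S9]{DK16} for this translation.

\subsection{Braid moves}\label{ss:braid}
Consider any sequence of bases $Y_j$ whose transition matrices $S_j$ are upper
triangular for even $j$ and lower triangular for odd $j$. For $1\leq i<n$, the
$i$-th \emph{braid move} changes the entries in positions $i$ and $i+1$ of each
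basis according to
\begin{align*}
(u,u')&\longmapsto(u',\,u+\alpha_ju')&&\text{in $Y_j$ for even $j$,}\\
(w,w')&\longmapsto(w'+\beta_jw,\,w)&&\text{in $Y_j$ for odd $j$.}
\end{align*}
The scalars are the unique ones for which the transition matrices remain
triangular, namely $\alpha_j=(S_{j-1})_{i+1,i}/(S_{j-1})_{i,i}$ and
$\beta_j=(S_{j-1})_{i,i+1}/(S_{j-1})_{i+1,i+1}$. This is the usual braid action
on Stokes data, cf.\ \cite{Gu99}. We need only its definition.

\section{Stokes matrices for Airy equations}\label{sec:main}

\subsection{Rotating a subdominant solution}
Since $\omega^{n+m}=1$, the formula
\[
(Rf)(y)=\omega^{-1}f(\omega^{-1}y)
\]
defines an automorphism of $V$. It satisfies $R^N=1$ and $h(Rf,x)=h(f,x-1)$.

\begin{prop}\label{prop:rot}
There is an $f_0\in V$ such that the solutions $f_k=R^kf_0$, $k\in\ZZ$, satisfy
\begin{gather}
h(f_k,x)=h_k(x)\qquad\text{for }|x-k|\leq n/2,\label{eq:growth}\\
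f_k+\la_1f_{k-1}+\dots+\la_nf_{k-n}=0.\label{eq:CH}
\end{gather}
Moreover, $f_1,\dots,f_n$ is a basis of $V$.
\end{prop}

\begin{proof}
Let $f_0$ be the member $u_0$ of a Stokes basis on
$[-\frac14,\frac n2-\frac14]$. On the rays $\pm\frac14$ its growth is $h_0$,
which is the smallest of the $h_k$ there. By \eqref{eq:max}, $f_0$ is therefore
also a multiple of the member $u_0$ of the Stokes bases on
$[-\frac14-\frac n2,-\frac14]$ and on $[\frac14,\frac14+\frac n2]$. The three
intervals cover $[-\frac n2,\frac n2]$. This proves \eqref{eq:growth} for $k=0$,
and hence for all $k$. In particular $f_1,\dots,f_n$ have distinct growths on
the ray $x_2=\frac n2+\frac13$, so they are linearly independent.

In the coordinates $f(0),f'(0),\dots,f^{(n-1)}(0)$ on $V$, the operator $R$ is
diagonal with entries $\omega^{-1},\dots,\omega^{-n}$. So \eqref{eq:CH} is the
Cayley--Hamilton identity for $R$, applied to $f_{k-n}$.
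\end{proof}

\subsection{Splitting the relation}\label{ss:split}
Fix a sequence of signs $\eps=(\eps_1,\dots,\eps_n)$. One choice of $\eps$ will
give the Stokes matrices, and another will give matrices as in (c). Starting
from $I_n=\{1,\dots,n\}$, define for $j=n,\dots,1$
\[
(k_j,k_j')=
\begin{cases}
(\max I_j,\ \max I_j-n)&\text{if }\eps_j=+,\\
(\min I_j,\ \min I_j)&\text{if }\eps_j=-,
\end{cases}
\qquad I_{j-1}=I_j\setminus\{k_j\}.
\]
Thus $I_j=\{k_1,\dots,k_j\}$ is an interval of integers. For $i\neq j$ put
\[
s_{ij}=\la_d,\qquad\text{where }1\leq d\leq n-1\text{ and }
d\equiv k_j-k_i\pmod n.
\]
Let $U$ and $L$ be the strictly upper and strictly lower triangular matrices
with entries $s_{ij}$. Let $P$ be the diagonal matrix with $P_{jj}=1$ for
$\eps_j=+$ and $P_{jj}=0$ for $\eps_j=-$, and let $Q=1-P$. Define the invertible
triangular matrices
\begin{align*}
A&=1+\la_n^{-1}UQ,& A'&=P-\la_n^{-1}(1+L)Q,\\
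B&=1+UP,& B'&=Q-(\la_n+L)P.
\end{align*}

\begin{lemma}\label{lem:split}
The row vectors $F=(f_{k_1},\dots,f_{k_n})$ and $F'=(f_{k_1'},\dots,f_{k_n'})$
satisfy $R^{-n}FA=F'A'$ and $FB=F'B'$.
\end{lemma}

\begin{proof}
We compare $j$-th columns. Write $I_j=\{a,\dots,b\}$. The indices $k_i'$ with
$i>j$ fill the interval $\{b+1-n,\dots,a-1\}$.

If $\eps_j=+$, then $k_j=b$ and $k_j'=b-n$, and \eqref{eq:CH} for $k=b$ reads
\[
f_{k_j}+\sum_{i<j}s_{ij}f_{k_i}=-\la_nf_{k_j'}-\sum_{i>j}s_{ij}f_{k_i'}.
\]
This is the second identity. The first one says $f_{k_j-n}=f_{k_j'}$.

If $\eps_j=-$, then $k_j=k_j'=a$, and \eqref{eq:CH} for $k=a$ reads
\[
\la_nf_{k_j-n}+\sum_{i<j}s_{ij}f_{k_i-n}=-f_{k_j'}-\sum_{i>j}s_{ij}f_{k_i'}.
\]
This is $\la_n$ times the first identity. The second one says
$f_{k_j}=f_{k_j'}$.
\end{proof}

We now define bases $Y_j^\eps$ of $V$ by
\begin{equation}\label{eq:bases}
Y_1^\eps=R^{-n}FA=F'A',\qquad Y_2^\eps=FB=F'B',\qquad
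Y_{j+2}^\eps=R^nY_j^\eps .
\end{equation}
They are $2N$-periodic in $j$, because $R^N=1$. Since $Y_3^\eps=FA$, their
transition matrices are
\begin{equation}\label{eq:S}
S_{2r}=A^{-1}B,\qquad S_{2r-1}^{-1}=(A')^{-1}B'\qquad(r=1,\dots,N).
\end{equation}
The first is upper triangular and unipotent. The second is lower triangular, and
all its diagonal entries equal $-\la_n$.

\subsection{The Stokes matrices}

\begin{theorem}\label{thm:main}
Let $n,m\geq1$, and let $\eps$ be the alternating sequence $\eps_j=(-1)^{n-j}$.
\begin{enumerate}
\item The $Y_j^\eps$ are Stokes bases on the sectors $H_j$. Hence the Stokes
matrices of $P_{n,m}$ with respect to $\theta_0$ are given by \eqref{eq:S}, and
they satisfy \textup{(a)}.
\item The matrices $S_{2r}$ and $-\la_nS_{2r-1}$ are regular unipotent, that is,
their centralisers have the minimal dimension $n$.
\item A sequence of braid moves transforms $S_{2r}$ and $S_{2r-1}^{-1}$ into
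\[
\begin{pmatrix}
1&\la_1&\cdots&\la_{n-1}\\
&1&\ddots&\vdots\\
&&\ddots&\la_1\\
&&&1
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
-\la_n&&&\\
-\la_{n-1}&-\la_n&&\\
\vdots&\ddots&\ddots&\\
-\la_1&\cdots&-\la_{n-1}&-\la_n
\end{pmatrix}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For the alternating sequence, $k_j=\frac{n+j}2$ if $\eps_j=+$ and
$k_j=\frac{n+1-j}2$ if $\eps_j=-$. Accordingly, $d_j=|k_j-x_2|$ equals
$\frac j2-\frac13$ or $\frac j2-\frac16$. We get
\[
0<d_1<\dots<d_n<\tfrac n2,\qquad |k_j'-x_1|=\tfrac n2-d_j .
\]
So \eqref{eq:growth} applies to $F$ on the ray $x_2$ and to $F'$ on the ray
$x_1$. The $j$-th entry of $F$ has growth $h_{k_j}(x_2)$, which increases with
$j$. The $j$-th entry of $F'$ has growth $h_{k_j}(x_1)$, which decreases with
$j$. As $B$ is upper triangular and $B'$ is lower triangular, the $j$-th entry
of $Y_2^\eps=FB=F'B'$ has growth at most $h_{k_j}$ on both edges of
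$H_2=[x_1,x_2]$. By Lemma~\ref{lem:edges}, $Y_2^\eps$ is a Stokes basis on
$H_2$. It is in the prescribed order, since $x_0=x_2-n$.

The same argument applies to $Y_1^\eps=R^{-n}FA=F'A'$ on $H_1=[x_0,x_1]$,
because $R^{-n}F$ has the same growths on $x_0$ as $F$ has on $x_2$. Finally,
$R^n$ takes a Stokes basis on $H_j$ to one on $H_{j+2}$.

(2) In a product of triangular matrices, each $2\times2$ block of consecutive
rows and columns on the diagonal is the product of the corresponding blocks.
None of the $s_{ij}$ vanishes, by Lemma~\ref{lem:coeff} below. Hence in each
position exactly one of the blocks of $A$ and $B$ is non-diagonal, and likewise
for $A'$ and $B'$. It follows that all entries of $S_{2r}$ just above the
diagonal, and all entries of $S_{2r-1}^{-1}$ just below it, are non-zero. A
triangular unipotent matrix $S$ with this property has
$\operatorname{rank}(S-1)=n-1$. It is therefore a single Jordan block, and so is
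its inverse.

(3) Let $\eps$ be arbitrary for the moment. By \eqref{eq:bases}, the $j$-th
entries of $Y_2^\eps$ and $Y_3^\eps$ are, respectively,
\begin{align*}
&\sum_{l\in I_j}\la_{k_j-l}f_l\quad\text{and}\quad f_{k_j}
&&\text{if }\eps_j=+,\\
&f_{k_j}\quad\text{and}\quad\la_n^{-1}\sum_{l\in I_j}\la_{n+k_j-l}f_l
&&\text{if }\eps_j=-.
\end{align*}
In particular, the bases do not depend on $\eps_1$. Now change
$(\eps_i,\eps_{i+1})$ from $(+,-)$ to $(-,+)$, and write
$I_{i+1}=\{a,\dots,b\}$. Among the $I_j$ only $I_i$ changes, from
$\{a+1,\dots,b\}$ to $\{a,\dots,b-1\}$. So only the entries in positions $i$ and
$i+1$ of the bases change, and by the formulas above they do so by
\begin{align*}
(u,u')&\longmapsto(u',\,u+\la_{b-a}u')&&\text{in }Y_2^\eps,\\
(w,w')&\longmapsto(w'-\la_n^{-1}\la_{n+a-b}\,w,\,w)&&\text{in }Y_3^\eps.
\end{align*}
The other bases follow by applying powers of $R^n$. The new transition matrices
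are again triangular, so this is the $i$-th braid move.

Starting from the alternating sequence, repeatedly move the leftmost minus sign
to the first position and replace it there by a plus. We arrive at
$\eps=(+,\dots,+)$, for which $k_j=j$, $P=1$ and $Q=0$. Then \eqref{eq:S} gives
$1+U$ and $-\la_n-L$, which are the displayed matrices.
\end{proof}

It remains to prove the following lemma, which is also in \cite{HJ22}. We use
the recursion behind the $q$-binomial theorem.

\begin{lemma}\label{lem:coeff}
None of $\la_1,\dots,\la_n$ vanishes.
\end{lemma}

\begin{proof}
Put $q=\omega^{-1}$ and $g(X)=\sum_j\la_jX^j=\prod_{j=1}^n(1-q^jX)$. Comparing
coefficients in $(1-qX)g(qX)=(1-q^{n+1}X)g(X)$ gives
\[
(q^j-1)\la_j=(q^j-q^{n+1})\la_{j-1}.
\]
For $1\leq j\leq n$ we have $0<n+1-j<N$, so $q^j\neq q^{n+1}$. The claim follows
by induction from $\la_0=1$.
\end{proof}

\subsection{The rigid case $m=1$}\label{ss:rigid}
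Here $\prod_{j=1}^n(X-\omega^{-j})=X^n+\dots+X+1$, so all $\la_j$ equal $1$.
Assertion (c) would say that every entry of $S_{2r}$ above the diagonal is $1$,
as stated in \cite[\S3.6]{HJ22}. The following argument shows that this fails.
It does not use Theorem~\ref{thm:main}.

\begin{prop}\label{prop:counter}
Let $m=1$ and $n\geq3$. For every choice of Stokes bases, the first $n-2$
entries in the last column of $S_2$ vanish. Hence the braid moves in
Theorem~\textup{\ref{thm:main}(3)} cannot be omitted.
\end{prop}

\begin{proof}
On the rays $x_1=\frac13$ and $x_3=n+\frac13$, the two smallest of the $h_k$ are
$h_0<h_1$. They belong to the last and the second to last entry of a Stokes
basis. By \eqref{eq:growth} and \eqref{eq:max} on the ray $x_1$, the last entry
of $Y_2$ is a multiple of $f_0$. Since $R^{n+1}=1$, we have $f_0=f_{n+1}$, and
by \eqref{eq:growth} this solution has growth $h_1(x_3)$ on the ray $x_3$. By
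\eqref{eq:max} it is a combination of the last two entries of $Y_3$.
\end{proof}

For example, for $\partial_y^4-y$ formula \eqref{eq:S} gives
$S_{2r-1}^{-1}=-S_{2r}^{T}$ and
\[
S_{2r}=\begin{pmatrix}1&1&-1&0\\&1&-1&0\\&&1&1\\&&&1\end{pmatrix},\qquad
S_{2r}^{-1}=\begin{pmatrix}1&-1&0&0\\&1&1&-1\\&&1&-1\\&&&1\end{pmatrix}.
\]
Both matrices have eight non-zero entries. The triangular matrix of ones has
ten, and its inverse has seven. So the discrepancy cannot be removed by
reordering, rescaling, transposing or inverting.

\begin{remark}
The discrepancy appears to come from a choice of paths. The quiver in
\cite{DHMS20} is defined by parallel half-lines issuing from the singular
points, whereas the local monodromies in \cite[\S3.4]{HJ22} are computed along
radial paths from the origin. Two such systems of paths differ by a braid. The
computation of differential Galois groups in \cite[\S4]{HJ22} uses the Stokes
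matrices only through their regularity, so the correction does not affect it.
\end{remark}

\end{document}
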